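\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\Z{{\mathbb Z}}
\newcommand\GG{{\mathfrak G}}
\newcommand\DS{{\mathfrak D}}
\newcommand\la{\lambda}
\newcommand\be{\beta}
\newcommand\eps{\epsilon}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ssm{\smallsetminus}
\newcommand\noin{\noindent}
\newcommand\bx[1]{\langle #1\rangle}
\DeclareMathOperator{\wgt}{wt}

\begin{document}

\title[A tableau formula for all classical Grothendieck polynomials]
{A tableau formula for all classical Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a tableau formula for the double Grothendieck polynomial of
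every element of a Weyl group of type B, C, or D. The tableaux are
set-valued fillings of the inversion diagram, subject to rules which
involve at most four boxes at a time and, in type D, to one sign rule.
This removes the Grassmannian hypothesis from Tamvakis's formula for
eta polynomials, and the skew hypothesis from its later extensions. We
also characterize the skew elements by pattern avoidance, which
answers a question of Tamvakis.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer and $\la$ a typed $k$-strict partition.
The eta polynomial of Buch, Kresch, and Tamvakis \cite{BKT} represents
the Schubert class indexed by $\la$ on an even orthogonal
Grassmannian. Its specialization $H_\la(x\,;y)$ is the type D Schubert
polynomial $\DS_{w_\la}(x\,;y)$ of Billey and Haiman \cite{BH}, where
$w_\la$ is the $k$-Grassmannian element of shape $\la$. The main
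theorem of \cite{T2} is the formula
\begin{equation}
\label{source}
H_\la(x\,;y)=\sum_U 2^{n(U)}(xy)^U,
\end{equation}
in which $U$ runs over the typed $k'$-bitableaux of shape $\la$. The
type C counterpart of (\ref{source}) is found in \cite{T1}.

Tamvakis later extended (\ref{source}) to the double Schubert
polynomials of \cite{IMN} in \cite{T3}, and to the double Grothendieck
polynomials $\GG_w$ of Kirillov and Naruse \cite{KN} in \cite{T4},
where the powers of $2$ are also resolved into separate tableaux. Both
papers treat all the classical types, and both assume that $w$ is {\em
skew}, that is, a left factor in a reduced factorization of a
Grassmannian element. Matsumura \cite{M} gave a tableau formula for
vexillary Schubert polynomials of type C. For general $w$ there are
formulas by compatible sequences, excited diagrams, and pipe dreams
\cite{BH, KN, ST}, whose terms are selected by computing a product of
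simple reflections. We know of no earlier tableau formula for an
arbitrary signed permutation.

Our main result (Theorem \ref{mainthm}) is such a formula. For every
$w$ in a Weyl group of type B, C, or D, we show that
\[
\GG_w(x\,;y,z)=\sum_T \be^{|T|-\ell(w)}\wgt(T),
\]
where $T$ runs over the {\em balanced tableaux} on a diagram with
$\ell(w)$ boxes, one for each inversion of $w$. The weight is {\em
factorial}: each entry of $T$ contributes one factor, such as
$x_i\oplus z_a$ or $x_i\ominus z_a$. Weights of this kind appear in
the maximal Grassmannian formulas of Ivanov \cite{I} and Ikeda and
Naruse \cite{IN}, while the weights in \cite{T2, T3, T4} are
monomials. Theorem \ref{mainthm} is therefore new for the double eta
polynomials as well. We also give a monomial version (Theorem
\ref{monthm}), and a formula of the exact form (\ref{source}) for all
$w$, with $n(U)$ a count of connected components of graphs (Corollary
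\ref{twocor}).

Labeling inversions subject to a betweenness condition is an idea of
Edelman and Greene \cite{EG}. It was used to count reduced words in
other Weyl groups in \cite{Kr, GGG}, and to compute single Schubert
polynomials of type A by Fomin, Greene, Reiner, and Shimozono
\cite{FGRS}. The type A model closest to ours is the inversions
tableau of Axelrod-Freed \cite{A}, who attributes an equivalent notion
to Kelly. Set-valued fillings are due to Buch \cite{Bu}, and Fan and
Guo \cite{FG} placed them on the Rothe diagrams of $1432$-avoiding
permutations. As in \cite{T3, T4}, our proof begins with a product in
the idCoxeter algebra. The new ingredient is the notion of the {\em
owner} of an entry, which takes the place of its column. It leads to a
strictness rule valid for signed permutations and for non-reduced
words (Lemma \ref{sweeplem}).

The paper \cite{T2} ends by asking whether the skew elements can be
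characterized by pattern avoidance. Theorem \ref{skewthm} shows that
they can. In types B and C, the element $w$ is skew if and only if the
word $w(-n)\cdots w(-1)\,w(1)\cdots w(n)$ avoids $4321$. In type D,
one disregards those occurrences of $4321$ in which two consecutive
terms sum to zero. It follows that in rank $n$ the formulas of
\cite{T3, T4} apply to at most $9^n$ of the $2^nn!$ or $2^{n-1}n!$
group elements.

In Section \ref{prelim} we fix notation and put the generating series
of the $\GG_w$ in factorial form. Section \ref{tabsec} defines the
balanced tableaux and proves the two tableau formulas. Section
\ref{etasec} specializes them to eta polynomials and determines the
skew elements.

\section{Preliminary results}
\label{prelim}

\subsection{Signed permutations and boxes}
\label{boxes}
Fix $n\geq 2$, write $\ov{p}=-p$, and let $[\pm n]=\{\pm1,\ldots,\pm
n\}$. Let $W_n$ be the group of permutations $w$ of $[\pm n]$ with
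$w(\ov{p})=\ov{w(p)}$, and $\wt{W}_n$ the subgroup for which an even
number of $w(1),\ldots,w(n)$ are negative. We set $W=W_n$ in types B
and C, and $W=\wt{W}_n$ in type D. Each simple reflection exchanges a
{\em pair} of numbers, along with their negatives. The pair of $s_a$
is $(a,a+1)$ for $1\leq a<n$. The pair of $s_0$ is $(\ov{1},1)$ in
types B and C, and $(\ov{1},2)$ in type D. The {\em level} of $s_a$ is
$a$, except that $s_0$ has level $1$ in type D. Thus a simple
reflection of level $a\geq 1$ exchanges the absolute values $a$ and
$a+1$, and fixes all numbers with any other absolute value.

Two elements $p<q$ of $[\pm n]$ span a {\em box} $[p,q]$, unless
$p=\ov{q}$ and the type is D. We identify $[p,q]$ with
$[\ov{q},\ov{p}]$, so that the boxes correspond to the positive roots
$e_q-e_p$ of $\text{C}_n$ or $\text{D}_n$, where $e_{\ov{p}}=-e_p$.
The {\em indices} of $[p,q]$ are $|p|$ and $|q|$. The boxes
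$[\ov{q},q]$ are {\em diagonal}. The others come in pairs $[p,q]$,
$[\ov{p},q]$ with $0<p<q$, which we call {\em partners}. A {\em
triple} is a set of three elements of $[\pm n]$, any two of which span
a box.

The {\em inversion diagram} of $v\in W$ is
\[
I(v)=\{[p,q]\ |\ v(p)>v(q)\}.
\]
It has $\ell(v)$ boxes and determines $v$. By \cite[Prop.\ 5.10]{Ko},
a set $I$ of boxes is an inversion diagram if and only if $I$ and its
complement are both {\em closed}. Here a set is closed if, for each
triple $p<q<r$, it contains $[p,r]$ whenever it contains $[p,q]$ and
$[q,r]$. For $0<p<q$ we have
\begin{equation}
\label{inner}
|v(q)|<|v(p)| \iff \text{exactly one of $[p,q]$ and $[\ov{p},q]$ lies
in $I(v)$}.
\end{equation}
Whichever of $v(p)$ and $v(q)$ is larger in absolute value is negative
if and only if $[\ov{p},q]\in I(v)$. These two rules allow one to read
$v$ from $I(v)$, up to the sign of the entry $\pm 1$. That sign is
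given by a diagonal box in types B and C, and by parity in type D.

Let $\bx{i,j}_v$ denote the box spanned by $v^{-1}(i)$ and
$v^{-1}(j)$. If $s$ is the simple reflection with pair $(i,j)$, then
$I(sv)$ and $I(v)$ differ in the single box
$b=\bx{i,j}_v=\bx{i,j}_{sv}$. We say that the {\em step} $s$, taken at
$v$, {\em hits} $b$. This step {\em leads} to $sv$ if $b\notin I(v)$,
and to $v$ if $b\in I(v)$. In both cases the resulting diagram is
$I(v)\cup\{b\}$.

\subsection{Grothendieck polynomials}
The idCoxeter algebra of $W$ is generated over $\Z[\be]$ by
$\pi_0,\ldots,\pi_{n-1}$, subject to $\pi_a^2=\be\pi_a$ and the braid
relations of $W$. It has a basis $\{\pi_w\}_{w\in W}$, and
$\pi_a\pi_v$ equals $\pi_{s_av}$ if $\ell(s_av)>\ell(v)$, and
$\be\pi_v$ otherwise. We allow formal power series as coefficients.
Put
\[
s\oplus t=s+t+\be st, \qquad s\ominus t=\frac{s-t}{1+\be t}, \qquad
h_a(t)=1+t\pi_a,
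\]
so that $h_a(s)h_a(t)=h_a(s\oplus t)$ and $h_a(t)^{-1}=h_a(\ominus
t)$, where $\ominus t=0\ominus t$. For $1\leq j\leq n$ let
\[
A_j(t)=h_{n-1}(t)\cdots h_j(t) \quad\text{and}\quad
\wt{A}_j(t)=h_j(t)\cdots h_{n-1}(t)=A_j(\ominus t)^{-1},
\]
with empty products equal to $1$. Let $\kappa(t)$ be $h_0(t)$ in type
B, $h_0(t\oplus t)$ in type C, and $1$ in type D, and define
\[
F(t)=\begin{cases}
A_1(t)\,\kappa(t)\,\wt{A}_1(t) & \text{in types B and C},\\
A_2(t)\,h_1(t)h_0(t)\,\wt{A}_2(t) & \text{in type D}.
\end{cases}
\]
Lemmas 2 and 3 of \cite{KN} state that $\wt{A}_j(s)$ commutes with
$A_j(t)$, and that $F(s)$ commutes with $F(t)$.

Let $x=(x_1,\ldots,x_m)$, $y=(y_1,\ldots,y_{n-1})$, and
$z=(z_1,\ldots,z_{n-1})$. The {\em double Grothendieck polynomials} of
\cite{KN} are defined by
\begin{multline}
\label{defG}
\wt{A}_{n-1}(z_{n-1})\cdots\wt{A}_1(z_1)\,F(x_m)\cdots F(x_1)\,
A_1(y_1)\cdots A_{n-1}(y_{n-1}) \\
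=\sum_{w\in W}\GG_w(x\,;y,z)\,\pi_w.
\end{multline}
Setting $x_m=0$ lowers $m$ by one, and the limit $m\to\infty$ is the
power series which represents the Schubert class of $w$ in equivariant
$K$-theory. In particular, even values of $m$ suffice to determine
this series. At $\be=0$ one obtains the double Schubert polynomials of
\cite{IMN}, up to the sign of $z$. In type D, setting also $z=0$ gives
$\DS_w(x\,;y)$.

\subsection{The factorial product}
Define $\eps(i)=0$ if the type is D and $i$ is odd, and $\eps(i)=1$ in
all other cases. Set
\begin{align*}
R_j(t)&=h_{n-1}(t\oplus z_{n-j})\cdots h_{j+1}(t\oplus z_2)\,
h_j(t\oplus z_1),\\
F_i&=h_{n-1}(x_i\oplus z_{n-1})\cdots h_2(x_i\oplus z_2)\,
h_{\eps(i)}(x_i\oplus z_1)\,\kappa(x_i)\\
&\qquad\qquad\cdot h_{\eps(i-1)}(x_i\ominus z_1)\,
h_2(x_i\ominus z_2)\cdots h_{n-1}(x_i\ominus z_{n-1}).
\end{align*}
The next proof uses the method of Fomin and Kirillov \cite{FK} for
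double Schubert polynomials of type A.

\begin{prop}
\label{factprop}
Assume that $m$ is even if the type is D. Then the product
{\em (\ref{defG})} is equal to
$F_m\cdots F_1\,R_1(y_1)\cdots R_{n-1}(y_{n-1})$.
\end{prop}
\begin{proof}
Let $Z_j=\wt{A}_{n-1}(z_{n-j})\cdots\wt{A}_{j+1}(z_2)\wt{A}_j(z_1)$,
so that $Z_n=1$. Since $\wt{A}_a(s)$ commutes with $A_a(t)$, we have
\[
\wt{A}_a(s)A_a(t)=A_{a+1}(t)\,h_a(t\oplus s)\,\wt{A}_{a+1}(s).
\]
Apply this to $Z_jA_j(t)$ for $a=j,\ldots,n-1$ in turn, each time
moving $\wt{A}_{a+1}$ to the right past $h_{a-1},\ldots,h_j$, with
which it commutes. The result is
\begin{equation}
\label{ZA}
Z_jA_j(t)=R_j(t)Z_{j+1}.
\end{equation}
Hence $Z_1A_1(y_1)\cdots A_{n-1}(y_{n-1})=R_1(y_1)\cdots
R_{n-1}(y_{n-1})$, and it remains to show that $Z_1F(x_m)\cdots
F(x_1)=F_m\cdots F_1Z_1$. If $K$ commutes with
$\pi_2,\ldots,\pi_{n-1}$, then it commutes with $Z_2$, and two
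applications of (\ref{ZA}) give
\begin{equation}
\label{ZK}
Z_1A_1(t)\,K\,\wt{A}_1(t)=R_1(t)\,K\,Z_2A_1(\ominus t)^{-1}
=R_1(t)\,K\,R_1(\ominus t)^{-1}Z_1.
\end{equation}
In types B and C, take $K=\kappa(x_i)$ to obtain $Z_1F(x_i)=F_iZ_1$.

In type D, adjoin an involution $\tau$ which conjugates $\pi_0$ to
$\pi_1$ and commutes with the other generators. Then $\tau$ commutes
with $F(t)$, and
\[
A_1(t)\,\tau\,\wt{A}_1(t)=F(t)\tau, \qquad
R_1(x_i)\,\tau\,R_1(\ominus x_i)^{-1}=\tau^iF_i\,\tau^{i-1}.
\]
Equation (\ref{ZK}) with $K=\tau$ now yields $Z_1F(x_m)\cdots
F(x_1)\tau^m=\tau^mF_m\cdots F_1Z_1$, and $\tau^m=1$.
\end{proof}

\section{Sweeps and tableaux}
\label{tabsec}

\subsection{Layers and sweeps}
A {\em layer} $(v,v',L)$ consists of $v,v'\in W$ and a set $L$ of
boxes with $I(v')=I(v)\cup L$. The boxes of $L\ssm I(v)$ are called
{\em new}. Given a box $[p,q]$ and a triple $\{p,q,r\}$, we say that
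$r$ {\em separates} $[p,q]$ in $u\in W$ if $u(q)<u(r)<u(p)$. This
depends only on which of the two boxes joining $r$ to $p$ and to $q$
lie in $I(u)$. The layer is {\em tight} if no box of $L$ is separated
by the same $r$ in both $v$ and $v'$.

If a sequence of steps leads from $v$ to $v'$, and $L$ is the set of
boxes which they hit, then $(v,v',L)$ is a tight layer. Indeed, let
one of the steps hit $b$ and lead to $u$. The form of the pairs in \S
\ref{boxes} shows that nothing separates $b$ in $u$. As $I(v)\subset
I(u)\subset I(v')$, an $r$ which separated $b$ in $v$ and in $v'$
would also do so in $u$.

When a layer is given, we write $\bx{i,j}$ for $\bx{i,j}_{v'}$. A
tight layer satisfies
\begin{equation}
\label{split}
\bx{i,j}\in L \ \text{ and } \ i<g<j \text{ a triple}
\quad\Longrightarrow\quad \bx{i,g}\in L \ \text{ or } \ \bx{g,j}\in L,
\end{equation}
since $(v')^{-1}(g)$ separates $\bx{i,j}$ in $v'$ but not in $v$, so
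that one of the two boxes on the right is new.

An {\em outward} (respectively {\em inward}) {\em sweep} is a sequence
of steps whose levels are positive and strictly increasing
(respectively strictly decreasing). A sweep hits no diagonal box.

\begin{lemma}
\label{sweeplem}
Let $(v,v',L)$ be a layer with no diagonal box in $L$, and fix one of
the two directions. For $b\in L$, let $o(b)$ be the index of $b$ at
which $|v'|$ is smaller in the outward case, and larger in the inward
case. There is a sweep in the given direction which leads from $v$ to
$v'$ and hits exactly the boxes of $L$ if and only if the layer is
tight and
\begin{equation}
\label{strict}
\begin{minipage}{0.8\textwidth}
for distinct $b,b'\in L$ we have $o(b)\neq o(b')$, and if $b$ is new,
then $o(b)$ is not an index of $b'$.
\end{minipage}
\end{equation}
The sweep is unique, and it hits each box of $L$ once. The step which
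hits $b=[p,q]$ has level $|v'(o(b))|$ in the outward case and
$|v'(o(b))|-1$ in the inward case. If this level is $1$, then the step
is $s_0$ if and only if $v'(p)v'(q)<0$.
\end{lemma}
\begin{proof}
Suppose that an outward sweep is given. We have seen that the layer is
tight. Let the step of level $a$ hit $b$ and lead to $u$, and let $c$
be the index of $b$ with $|u(c)|=a$. The later steps involve only
absolute values greater than $a$. Therefore $o(b)=c$, we have
$|v'(c)|=a$, and $c$ is not an index of any box which is hit later. In
particular, different steps hit different boxes, with different values
of $o$. If $b$ is new, then $c$ had absolute value $a+1$ just before
the step. The earlier steps involve only absolute values at most $a$,
so $c$ is not an index of any box hit earlier either. This proves
(\ref{strict}). The argument for an inward sweep is the same, with $a$
and $a+1$ interchanged and the inequalities reversed. In either
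direction, no sign changes after a step of level $1$, which gives the
last assertion. The layer thus determines every step, and the sweep is
unique.

For the converse we use induction on $|L|$, the case $L=\emptyset$
being clear. Every box of $L$ can be written as $\bx{\pm a,c}$ with
$0<a<c$. Call $|v'(o(b))|$ the {\em rank} of the box $b$; it equals
$a$ in the outward case and $c$ in the inward case. The boxes of $L$
have distinct ranks, by (\ref{strict}). Let $b=\bx{\pm a,c}\in L$ have
the largest rank in the outward case, and the smallest rank in the
inward case. We claim that $(\pm a,c)$ is the pair of a simple
reflection.

If $c>a+1$, apply (\ref{split}) with $g=a+1$ in the outward case and
$g=c-1$ in the inward case. One of the two resulting boxes has the
same rank as $b$. The other has larger rank (outward) or smaller rank
(inward). So neither lies in $L$, a contradiction, and $c=a+1$. Next
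suppose that $b=\bx{\ov{a},a+1}$ with $a>1$. In the outward case,
(\ref{split}) with $g=1$ and with $g=\ov{1}$ produces two distinct
boxes of $L$ of rank $1$. In the inward case, $g=1$ produces a box of
$L\ssm\{b\}$ of rank $a$ or $a+1$. Both are impossible. Finally, if
$b=\bx{\ov{1},2}$ in type B or C, then $g=1$ shows that $L$ contains a
diagonal box or the partner of $b$, which has the same rank as $b$.
This is again impossible, and the claim follows.

Let $s$ be the simple reflection of level $a$ given by the claim, and
put $L'=L\ssm\{b\}$. Let $v''=sv'$ if $b$ is new, and $v''=v'$
otherwise. Then $(v,v'',L')$ is a layer, and the step $s$, taken at
$v''$, hits $b$ and leads to $v'$. The ranks of the boxes in $L'$ are
less than $a$ (outward) or greater than $a+1$ (inward). Hence
replacing $v'$ by $v''$ changes neither $o$ nor the ranks on $L'$, and
(\ref{strict}) still holds. Once we know that $(v,v'',L')$ is tight,
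induction provides a sweep for it, and appending $s$ gives the
required sweep.

Tightness is clear if $b$ is not new. Assume that $b$ is new, and that
$r$ separates some $b'\in L'$ in both $v$ and $v''$. As $r$ does not
separate $b'$ in $v'$, the box $b$ joins $r$ to one end of $b'$. By
(\ref{strict}), the index $o(b)$ is not an index of $b'$, so
$o(b)=|r|$. In the outward case it follows that $|v''(r)|=a+1$, while
$|v''|$ takes the value $a$ at one index of $b'$ and a value less than
$a$ at the other. Thus $r$ does not separate $b'$ in $v''$. In the
inward case we have $|v''(r)|=a$ and $b'=\bx{\delta a,d}$, with
$\delta=\pm1$ and $d>a+1$. By (\ref{split}), one of $\bx{\delta
a,a+1}$ and $\bx{a+1,d}$ lies in $L$. Both have $o(b)$ as an index, so
(\ref{strict}) forces $b=\bx{\delta a,a+1}$. Hence $s(\delta a)=a+1$
and $b'=\bx{a+1,d}_{v''}$. As $|v''(r)|=a$, once more $r$ does not
separate $b'$ in $v''$. This contradiction completes the proof.
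\end{proof}

\begin{lemma}
\label{diaglem}
In types B and C, let $(v,v',L)$ be a layer such that $L$ is nonempty
and consists of diagonal boxes. The layer is tight if and only if it
is produced by the single step $s_0$.
\end{lemma}
\begin{proof}
If the layer is tight and $\bx{\ov{a},a}\in L$ with $a>1$, then
(\ref{split}) with $g=1$ puts a non-diagonal box in $L$. Therefore
$L=\{\bx{\ov{1},1}\}$, which is the box hit by $s_0$. The converse was
shown above.
\end{proof}

\subsection{Balanced tableaux}
Let {\bf P} be the ordered alphabet
\[
\wh{n-1}<\cdots<\wh{2}<\wh{1}<1'<1^*<1<2'<2^*<2<\cdots<m'<m^*<m,
\]
with the starred letters omitted in type D. A {\em filling} $T$ of
$I(w)$ assigns a nonempty subset $T(b)$ of {\bf P} to each $b\in
I(w)$. The elements of these subsets are the {\em entries} of $T$, and
$|T|$ is their total number. Let $f(b)=\min T(b)$, and set
$f(b)=\infty$ for $b\notin I(w)$.

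Let $e$ be an entry in a non-diagonal box $b$ with indices $p<q$, and
let $b^\vee$ be the partner of $b$. For this entry, the {\em inner}
index is $p$ if $f(b^\vee)\leq e$, and $q$ otherwise. The remaining
index is {\em outer}. The {\em owner} of the entry is its outer index
if $e$ is primed, and its inner index if not.

\begin{defn}
\label{tabdef}
A filling $T$ of $I(w)$ is a {\em balanced tableau} for $w$ if it
satisfies the following conditions, together with (T5) below in type
D.

\smallskip
\noin (T1) An entry is starred if and only if its box is diagonal.

\smallskip
\noin (T2) For each triple $p<q<r$, every entry of $[p,r]$ lies weakly
between $f[p,q]$ and $f[q,r]$, and no entry $e$ of $[p,q]$ satisfies
$f[p,r]<e<f[q,r]$.

\smallskip
\noin (T3) If an unstarred letter $e$ lies in distinct boxes $b$ and
$b'$, then the two entries have different owners. If moreover
$e=f(b)$, then the owner of $e$ in $b$ is not an index of $b'$.

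\smallskip
\noin (T4) The letter $\wh{j}$ occurs only in boxes $[p,q]$ with
$j\leq p<q$.
\end{defn}

Applied to the triple $\ov{r}<\ov{q}<\ov{p}$, condition (T2) also says
that no entry $e$ of $[q,r]$ satisfies $f[p,r]<e<f[p,q]$. When every
box has just one entry, (T2) only asks that $f[p,r]$ lie weakly
between $f[p,q]$ and $f[q,r]$.

\begin{lemma}
\label{ballem}
A filling $T$ of $I(w)$ satisfies {\em (T2)} if and only if for each
letter $e$ there are $v_e^-,v_e\in W$ with
\[
I(v_e^-)=\{b\ |\ f(b)<e\} \quad\text{and}\quad
I(v_e)=\{b\ |\ f(b)\leq e\},
\]
and the layer $(v_e^-,v_e,L_e)$ is tight, where $L_e=\{b\ |\ e\in
T(b)\}$.
\end{lemma}
\begin{proof}
By the criterion in \S \ref{boxes}, all the elements $v_e^-$ and $v_e$
exist if and only if $f[p,r]$ lies weakly between $f[p,q]$ and
$f[q,r]$ for each triple $p<q<r$. This is a consequence of (T2) when
$[p,r]\in I(w)$, and of the fact that $I(w)$ is closed when
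$[p,r]\notin I(w)$. We may therefore assume that it holds.

An entry $e$ of $[p,r]$ is then at least $\min(f[p,q],f[q,r])$, and
$q$ separates $[p,r]$ in both $v_e^-$ and $v_e$ if and only if
$e>\max(f[p,q],f[q,r])$. Next, $r$ separates $[p,q]$ in $u$ if and
only if $[p,r]\in I(u)$ and $[q,r]\notin I(u)$. This happens for both
$u=v_e^-$ and $u=v_e$ if and only if $f[p,r]<e<f[q,r]$. The case of
$p$ separating $[q,r]$ is the previous one for the triple
$\ov{r}<\ov{q}<\ov{p}$. So (T2) says exactly that all the layers are
tight.
\end{proof}

The element $v_e$ is read from $T$ as in \S \ref{boxes}. By
(\ref{inner}), the inner index of an entry $e$ is the one at which
$|v_e|$ is smaller. The {\em level} of an unstarred entry $e$ with
owner $c$ is $|v_e(c)|-1$ if $e$ is primed, and $|v_e(c)|$ otherwise.
We can now state the condition which is imposed in type D only.

\smallskip
\noin (T5) If an entry $e$ of the box $[p,q]$ has level $1$, then
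$v_e(p)v_e(q)$ has sign $(-1)^i$ when $e=i$, and sign $(-1)^{i-1}$
when $e=i'$.

\smallskip
The {\em weight} $\wgt(T)$ is the product of one factor for each
entry. For an entry of level $a$, the factor is given by
\[
\wh{j}\ \mapsto\ y_j\oplus z_{a-j+1}, \qquad
i'\ \mapsto\ x_i\ominus z_a, \qquad
i\ \mapsto\ x_i\oplus z_a.
\]
For an entry $i^*$, it is $x_i$ in type B and $x_i\oplus x_i$ in type
C. The proof below shows that an entry $\wh{j}$ has level $a\geq j$.

\subsection{Tableau formulas}

\begin{thm}
\label{mainthm}
Let $w$ be any element of the Weyl group of type $\text{\em B}_n$,
$\text{\em C}_n$, or $\text{\em D}_n$, and let $m\geq 0$, with $m$ even
in type D. Then
\[
\GG_w(x_1,\ldots,x_m\,;y,z)=\sum_T\be^{|T|-\ell(w)}\wgt(T),
\]
summed over all balanced tableaux $T$ for $w$.
\end{thm}
\begin{proof}
A {\em path} assigns to each letter $e$ a possibly empty sequence
$\sigma_e$ of steps. This sequence is an inward sweep if $e$ is
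primed, has at most the one step $s_0$ if $e$ is starred, and is an
outward sweep otherwise. The steps are taken in the order of the
letters, starting at the identity. Call a path {\em admissible} if

\smallskip
\noin (i) $\sigma_{\wh{j}}$ uses only $s_j,\ldots,s_{n-1}$, for each
$j$, and

\noin (ii) a step of level $1$ is $s_{\eps(i)}$ if it lies in
$\sigma_i$, and $s_{\eps(i-1)}$ if it lies in $\sigma_{i'}$.

\smallskip
\noin Expand the product in Proposition \ref{factprop}, reading its
factors from right to left. This expresses $\GG_w$ as a sum over the
admissible paths which end at $w$. A path with $N$ steps contributes
$\be^{N-\ell(w)}$ times one factor for each step. For a step of
$\sigma_e$ of level $a$, this factor is the one attached above to an
entry $e$ of level $a$.

Given a path which ends at $w$, place the letter $e$ in each box hit
by $\sigma_e$. We obtain a filling of $I(w)$, in which $\sigma_e$
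produces the layer $(v_e^-,v_e,L_e)$. It satisfies (T1), and it
satisfies (T2) by Lemma \ref{ballem}. For unstarred $e$, the owner of
$e$ in $b$ is the index $o(b)$ of Lemma \ref{sweeplem}, and $b$ is new
if and only if $e=f(b)$. Hence (T3) is condition (\ref{strict}).
Conversely, if a filling satisfies (T1), (T2), and (T3), then Lemmas
\ref{sweeplem}, \ref{diaglem}, and \ref{ballem} show that each of its
layers is produced by a unique sequence $\sigma_e$ of the required
kind. We thus have a bijection between the paths which end at $w$ and
the fillings which satisfy (T1)--(T3). It matches the steps with the
entries and preserves their levels.

Condition (ii) is automatic in types B and C. In type D it is
equivalent to (T5), by the last assertion of Lemma \ref{sweeplem}. It
remains to compare (i) with (T4). If (i) holds, then each step of
$\sigma_{\wh{j}}$ is taken at an element of the group generated by
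$s_j,\ldots,s_{n-1}$, and so hits a box $[p,q]$ with $j\leq p<q$. If
(i) fails, consider the first step which violates it, say in
$\sigma_{\wh{j}}$. This step is still taken at an element of that
group. If it is $s_0$, then it hits a box $[\ov{p},q]$ with $p,q>0$.
If it is $s_a$ with $1\leq a<j$, then it hits a box with index $a$. In
both cases (T4) fails.
\end{proof}

For $m=0$ and $w\in S_n$, Theorem \ref{mainthm} is a set-valued
tableau formula for an arbitrary double Grothendieck polynomial of
type A. The owner of an entry of $[p,q]$ is then $q$, and on fillings
with one entry in each box our rules give the inversions tableaux of
\cite{A}.

\begin{example}
\label{nonskew}
Let $w=2\ov{1}\,\ov{3}\in\wt{W}_3$ and $m=2$. By Theorem \ref{skewthm}
below, $w$ is not skew. We draw the box $[p,q]$ in row $q$ and column
$p$. The filling
\[
\begin{array}{c|cccc}
 & \ov{2} & \ov{1} & 1 & 2\\ \hline
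2 & & \cdot & \wh{1} & \rule{0pt}{12pt}\\
3 & 1 & 2' & \wh{1} & \wh{2},1'
\end{array}
\]
is a balanced tableau for $w$, with $v_{\wh{2}}=132$,
$v_{\wh{1}}=v_{1'}=321$, $v_1=3\ov{1}\,\ov{2}$, and $v_{2'}=w$. The
two entries $\wh{1}$ have owners $2$ and $3$, and the entry $1'$ has
owner $2$. This tableau contributes
\[
\be\,(y_2\oplus z_1)(y_1\oplus z_1)(y_1\oplus z_2)
(x_1\ominus z_1)(x_1\oplus z_1)(x_2\ominus z_2).
\]
\end{example}

The same rules give a monomial expansion. Enlarge {\bf P} by letters
$\wt{1}<\cdots<\wt{n-1}$ which exceed all the others, and let the
owner of such an entry be its outer index. An {\em extended tableau}
for $w$ is a filling of $I(w)$ from this alphabet which satisfies the
conditions of Definition \ref{tabdef} and

\smallskip
\noin (T6) The letter $\wt{j}$ occurs only in boxes $[p,q]$ such that
$w(p)$ and $w(q)$ have the same sign and have absolute value at least
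$j$.

\smallskip
\noin Let $(xyz)^T$ be the product of $y_j$ for each entry $\wh{j}$,
of $x_i$ for each entry $i'$ or $i$, of $z_j$ for each entry $\wt{j}$,
and of the same factor as before for each starred entry.

\begin{thm}
\label{monthm}
For every $w\in W$ and every $m$, finite or infinite, we have
\[
\GG_w(x\,;y,z)=\sum_T\be^{|T|-\ell(w)}(xyz)^T,
\]
summed over all extended tableaux $T$ for $w$.
\end{thm}
\begin{proof}
We may assume that $m$ is finite. Repeat the proof of Theorem
\ref{mainthm} with the product (\ref{defG}) itself. In type D, write
the two middle factors of $F(x_i)$ as
$h_{\eps(i)}(x_i)h_{\eps(i-1)}(x_i)$. A path now has additional inward
sweeps $\sigma_{\wt{j}}$, and admissibility also requires that
$\sigma_{\wt{j}}$ use only $s_j,\ldots,s_{n-1}$. These reflections
preserve all signs and fix the numbers of absolute value less than
$j$, so the requirement implies (T6). If it fails, consider the last
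step which violates it, say in $\sigma_{\wt{j}}$. All later steps are
among $s_j,\ldots,s_{n-1}$. The box $[p,q]$ which it hits therefore
has $w(p)w(q)<0$ or $\min(|w(p)|,|w(q)|)<j$, and (T6) fails.
\end{proof}

Two features of Definition \ref{tabdef} cannot be avoided on the
diagram $I(w)$. For $w=321$, the two reduced words hit the three boxes
in opposite orders. No partial order has just these two linear
extensions, so (T2) cannot be replaced by monotonicity. In type D, the
diagrams of $s_1$ and $s_2$ are single boxes, yet
$\DS_{s_2}(x\,;0)=2\,\DS_{s_1}(x\,;0)$. Some condition must therefore
look beyond the filled boxes, as (T5) does.

\section{Eta polynomials and skew elements}
\label{etasec}

\subsection{The powers of two}
In this subsection the type is D and $\be=z_1=\cdots=z_{n-1}=0$. Only
the balanced tableaux with one entry in each box then contribute to
Theorem \ref{monthm}. A {\em bitableau} for $w$ is a filling $U$ of
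$I(w)$ obtained from such a tableau by erasing the primes. Note that
$U$ still determines the elements $v_i$, where $v_0:=v_{\wh{1}}$. Let
$G_i$ be the graph on $\{1,\ldots,n\}$ with an edge between the two
indices of each box of $U$ which contains $i$. Let $n_i$ be the number
of connected components of $G_i$ which have an edge and do not contain
the vertex $|v_i^{-1}(1)|$. Put $n(U)=\sum_in_i$, and let $(xy)^U$ be
the product of $y_j$ for each entry $\wh{j}$ and $x_i$ for each entry
$i$.

\begin{cor}
\label{twocor}
For every $w\in\wt{W}_n$ we have
\[
\DS_w(x\,;y)=\sum_U2^{n(U)}(xy)^U,
\]
summed over all bitableaux $U$ for $w$.
\end{cor}
\begin{proof}
By the proof of Theorem \ref{monthm}, the ways to restore the primes
on the entries $i$ of $U$ correspond to the subsequences of
$(s_{n-1},\ldots,s_2,s_1,s_0,s_2,\ldots,s_{n-1})$ which are reduced
words for $u=v_iv_{i-1}^{-1}$. The choices for different $i$ are
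independent. A step of level $a$ joins the indices which currently
have absolute values $a$ and $a+1$, and exchanges these values. By
induction on the number of steps, the components of $G_i$ which have
an edge correspond to the maximal intervals of levels occurring in
$u$. Thus $n_i$ is the number of $a\geq 2$ such that level $a$ occurs
in $u$ and level $a-1$ does not.

We show that there are $2^{n_i}$ subsequences by induction on the
highest level $a$ in $u$. If $u\in\wt{W}_2$ there is exactly one.
Otherwise each subsequence gives a factorization
$u=s_a^\delta\,u'\,s_a^{\delta'}$ with $u'\in\wt{W}_a$ and
$\delta,\delta'\in\{0,1\}$ not both zero. If level $a-1$ does not
occur, then $u'$ commutes with $s_a$. Hence $u'=s_au$, and
$(\delta,\delta')$ is either of $(1,0)$ and $(0,1)$. If level $a-1$
occurs, then $u'(a)\neq a$. In this case $\delta'=0$ if and only if
$u(a+1)=a$, and $\delta=0$ if and only if $u^{-1}(a+1)=a$. So $u$
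determines $\delta$, $\delta'$, and $u'$. In both cases the inductive
hypothesis for $u'$ gives the result.
\end{proof}

\subsection{Grassmannian elements}
Let $k\geq 0$ in types B and C, and $k\geq 1$ in type D. Define
$\chi_k(p)$ to be $0$ if $|p|\leq k$, and the sign of $p$ otherwise.
An element $w$ is {\em $k$-Grassmannian} if $w(k+1)<w(k+2)<\cdots$ and
$0<w(1)<\cdots<w(k)$. In type D the second condition is replaced by
$|w(1)|<w(2)<\cdots<w(k)$. Equivalently,
\begin{equation}
\label{grass}
\chi_k(p)<\chi_k(q) \quad\text{for every } [p,q]\in I(w).
\end{equation}

Assume now that the type is D and $w=w_\la$ is $k$-Grassmannian. By
(\ref{grass}), the diagram $I(w_\la)$ has two parts. The first lies in
a rectangle, where we now place $[p,q]$, for $|p|\leq k<q$, in row
$q$, with the columns in the order $p=k,\ldots,1,\ov{1},\ldots,\ov{k}$.
The second lies in a shifted staircase, with $[\ov{q},r]$ in row $q$
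and column $r$ for $k<q<r$. For sets $A$ and $B$ of letters, $A\leq B$
means $\max A\leq\min B$, and an unfilled box counts as $\{\infty\}$.

\begin{cor}
\label{etacor}
For $w=w_\la$, condition {\em (T2)} is equivalent to the following.

\smallskip
\noin {\em (a)} The filling is weakly increasing along the rows and
down the columns of both parts, except that columns $1$ and $\ov{1}$
of the rectangle are not compared with each other.

\noin {\em (b)} The condition in {\em (T2)} holds for the triples
$\ov{q}<p<r$ with $|p|\leq k$ and $q,r>k$.

\smallskip
\noin The sum of the weights of the balanced tableaux with one entry
in each box, at $\be=0$, is the double eta polynomial of $\la$, in its
specialization to a double Schubert polynomial.
\end{cor}
\begin{proof}
In any triple $p<q<r$ not listed in (b), the function $\chi_k$ takes
equal values at $q$ and at one of $p$, $r$. After negating the triple
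if necessary, we may suppose that $\chi_k(q)=\chi_k(r)$, so that
$f[q,r]=\infty$. Condition (T2) for the triple and its negative then
says that $T[p,q]\leq T[p,r]$. These inequalities amount to (a). The
last assertion is Theorem \ref{mainthm} at $\be=0$.
\end{proof}

To compare with (\ref{source}), let $U$ be a bitableau for $w_\la$. By
(\ref{grass}), each $v_i$ equals $w_{\la^i}$ for a typed $k$-strict
partition $\la^i$. According to \cite[Thm.\ 4 and Example 3(d)]{T2},
the number of subsequences counted in the proof of Corollary
\ref{twocor} is $2^{n(\la^i/\la^{i-1})}$ if $\la^i/\la^{i-1}$ is a
typed $k'$-horizontal strip, and zero if not. The chains
$\la^0\subset\la^1\subset\cdots$ which arise are therefore the typed
$k'$-tableaux of \cite{T2}, with the same exponents. The hatted
entries contribute $H_{\la^0}(0\,;y)$, just as the marked entries do
in (\ref{source}). In this way (\ref{source}) is the Grassmannian case
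of Corollary \ref{twocor}.

\begin{example}
Let $k=1$ and $m=2$, and let $\la=(3,1)$ have type $2$, so that
$w_\la=\ov{2}\,\ov{3}1$. There are six balanced tableaux with one
entry in each box. At $\be=0$, each of their weights is
$(x_1+z_1)(x_2+z_1)$ times the product in the last column below.
\[
\begin{array}{cccc|c}
[1,2] & [\ov{1},2] & [\ov{1},3] & [\ov{2},3] & \\ \hline
\wh{1} & 1 & 2 & 1 & (y_1+z_1)(x_1+z_2) \rule{0pt}{12pt}\\
\wh{1} & 1 & 2 & 2' & (y_1+z_1)(x_2-z_2)\\
1' & 1 & 2 & 1 & (x_1-z_1)(x_1+z_2)\\
1' & 1 & 2 & 2' & (x_1-z_1)(x_2-z_2)\\
2 & 1 & 1 & 2 & (x_2+z_2)(x_1+z_2)\\
2 & 1 & 2' & 2 & (x_2+z_2)(x_2-z_2)
\end{array}
\]
The sum of the six weights is
\[
(x_1+z_1)(x_2+z_1)(x_1+x_2)(x_1+x_2+y_1+z_2).
\]
At $z=0$ this is the polynomial $H'_{3,1}(x_1,x_2\,;y_1)$ computed in
\cite[Example 2]{T2}.
\end{example}

\subsection{The skew elements}
We return to all three types, and regard $W$ as a subgroup of the Weyl
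groups of the same type and higher rank. Following \cite{T1, T2}, an
element $w\in W$ is {\em skew} if, in one of these groups, there is a
$w'$ such that $ww'$ is $k$-Grassmannian for some $k$ and
$\ell(ww')=\ell(w)+\ell(w')$. We use the standard fact that the
lengths add if and only if $(w')^{-1}(p)<(w')^{-1}(q)$ for all
$[p,q]\in I(w)$, and that in this case
\begin{equation}
\label{union}
I(ww')=I(w')\cup\{[(w')^{-1}(p),(w')^{-1}(q)]\ |\ [p,q]\in I(w)\}.
\end{equation}

\begin{thm}
\label{skewthm}
An element $w\in W_n$ is skew if and only if there are no $a<b<c<d$ in
$[\pm n]$ with
\[
w(a)>w(b)>w(c)>w(d).
\]
An element $w\in\wt{W}_n$ is skew in type D if and only if there are
no such $a<b<c<d$ for which $a+b$, $b+c$, and $c+d$ are all nonzero.
In each type, $W$ contains at most $9^n$ skew elements.
\end{thm}
\begin{proof}
Write $p\prec q$ if $p<q$ span a box of $I(w)$. In every type, the
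stated condition is that there is no chain $a\prec b\prec c\prec d$.

Suppose that $w$ is skew, with $w'$ and $k$ as above, and let
$\chi=\chi_k\circ(w')^{-1}$. By (\ref{grass}) and (\ref{union}), the
relation $p\prec q$ implies that $\chi(p)<\chi(q)$. As $\chi$ takes at
most three values, there is no such chain.

Conversely, suppose that there is no such chain. Let $\chi(p)=1$ if
$p$ has a predecessor for $\prec$ but no successor, $\chi(p)=-1$ if it
has a successor but no predecessor, and $\chi(p)=0$ otherwise. Since
$p\prec q$ is equivalent to $\ov{q}\prec\ov{p}$, we have
$\chi(\ov{p})=-\chi(p)$. If $p\prec q$, then $\chi(p)\leq
0\leq\chi(q)$. If both values were zero, then $p$ would have a
predecessor and $q$ a successor, which is excluded. Hence
$\chi(p)<\chi(q)$.

Set $\chi(\pm(n+1))=0$, and let $k\geq 1$ be the number of positive
$p\leq n+1$ with $\chi(p)=0$. List these $p$ in increasing order,
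followed by all $p\in[\pm n]$ with $\chi(p)=1$ in increasing order. In
type D, change the sign of the first term if the number of negative
terms is odd. The list is the one-line notation of a $k$-Grassmannian
element $w'$ of rank $n+1$, and $\chi=\chi_k\circ(w')^{-1}$. Since
$\chi_k$ is weakly increasing, $p\prec q$ implies that
$(w')^{-1}(p)<(w')^{-1}(q)$. So the lengths of $w$ and $w'$ add, and
(\ref{union}) shows that $ww'$ satisfies (\ref{grass}). Thus $w$ is
skew.

Finally, a skew element $w$ is determined by the odd functions $\chi$
and $\chi\circ w^{-1}$ on $[\pm n]$, for each of which there are at
most $3^n$ choices. Indeed, $w$ maps each fiber of the first onto the
corresponding fiber of the second, and has no inversion within a
fiber. This determines $w$ in types B and C. In type D it determines
$w$ up to the sign of its value at the least positive zero of $\chi$,
and that sign is fixed by parity.
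\end{proof}

Each condition in Theorem \ref{skewthm} involves at most four of the
entries $w(1),\ldots,w(n)$. The skew elements of each type are
therefore characterized by the avoidance of finitely many signed
patterns, of length at most four. The element of Example \ref{nonskew}
is not skew, because it takes the values $3,2,\ov{1},\ov{3}$ at
$\ov{3},1,2,3$.

\end{document}
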